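# Property (T) and the Haagerup property for elementary groups over Banach algebras: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a unital real or complex Banach algebra, and let $E_n(A)$ be the closed subgroup of $\mathrm{GL}_n(A)$ generated by the elementary matrices. Ando, Doucha and Matsuzawa proved that $E_n(A)$ has Property (T) for $n\ge3$. We settle the remaining case: $E_2(A)$ has Property (T) if and only if $A$ has no quotient isomorphic to $\mathbb R$, $\mathbb C$ or $\mathbb H$. It then has the fixed point property on all commutative and noncommutative $L^p$-spaces, $1<p<\infty$. We also show that $E_2(A)$ has the Haagerup property if and only if $A$ is a finite product of copies of $\mathbb R$, $\mathbb C$ and $\mathbb H$.

## 1. Introduction

Throughout, $A$ is a nonzero unital real Banach algebra, normed so that $\|1\|=1$. It need not be separable or commutative. Complex algebras are regarded as real ones, which does not change $E_n(A)$. Matrix groups carry the norm topology, and unitary representations are strongly continuous.

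We use three properties of a topological group.

- *Property (T):* every unitary representation with almost invariant unit vectors, uniformly on compact sets, has a nonzero invariant vector.
- *Property (FH):* every continuous affine isometric action on a Hilbert space has a fixed point.
- *The Haagerup property:* for some such action, all the sets $\{g:\|g\cdot0\|\le R\}$ are coarsely bounded, that is, bounded for every continuous left-invariant pseudometric.

### Previous results

Shalom [Sh] proved Property (T) for the loop group of $\mathrm{SL}_n(\mathbb C)$, $n\geq 3$. Cornulier [Co] and Ivarsson–Kutzschebauch [IK] treated other function algebras. For Banach algebras, the best results I know are Theorems C and D of Ando–Doucha–Matsuzawa [ADM]:

- For $n\ge3$ and every $A$, the group $E_n(A)$ has Properties (T) and (FH).
- If $A$ is an infinite-dimensional C\*-algebra, then $E_2(A)$ does not have the Haagerup property. If $A$ is also separable and commutative, neither does $\mathrm{SL}_2(A)$.

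The theorem of Ershov and Jaikin-Zapirain [EJ] for finitely generated rings also requires $n\ge3$. In that range, $\mathrm{SL}_n(\mathbb R)$ has the fixed point property on $L^p$-spaces [BFGM] and on all uniformly convex spaces [Op, LS]; see [Ya] for spaces of nontrivial type. These fixed point properties pass to $E_n(A)$ by the Mautner argument of [ADM]. That argument cannot give Property (T) for $n=2$, since $\mathrm{SL}_2(\mathbb R)$ has the Haagerup property.

### New results

**Theorem 1.** *For $n\ge2$, the following are equivalent.*

- (a) *Either $n\ge3$, or there is no unital $\mathbb R$-algebra homomorphism from $A$ to the quaternions $\mathbb H$.*
- (b) *$E_n(A)$ has Property (T).*
- (c) *$E_n(A)$ has Property (FH).*
- (d) *For every $1<p<\infty$, every continuous affine isometric action of $E_n(A)$ on a commutative or noncommutative $L^p$-space has a fixed point.*

The new case is $n=2$. A homomorphism as in (a) exists exactly when $A$ has a quotient isomorphic to $\mathbb R$, $\mathbb C$ or $\mathbb H$. If $A$ is complex, this quotient has a central square root of $-1$, so it is $\mathbb C$. Thus:

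> For a complex unital Banach algebra $A$, the group $E_2(A)$ has Property (T) if and only if $A$ has no character.

For example, $E_2(A)$ has Property (T) for every simple unital C\*-algebra $A\ne\mathbb C$. This includes algebras without nontrivial idempotents, such as the Jiang–Su algebra and $C_r^*(F_2)$.

Theorem 1 follows from a stronger statement, which gives a Kazhdan set of diagonal matrices. Write $d(v)=\operatorname{diag}(v,v^{-1})$.

**Theorem 2.** *Suppose there is no unital homomorphism $A\to\mathbb H$. Then there are a nonempty compact set $Q$ of invertible elements of $A$ and an $\varepsilon>0$ such that*
$$\max_{v\in Q}\|\pi(d(v))\xi-\xi\|\ge\varepsilon\|\xi\|$$
*for every unitary representation $\pi$ of $E_2(A)$ without nonzero invariant vectors and every vector $\xi$.*

We also determine exactly when the Haagerup property holds.

**Theorem 3.** *For $n\ge 2$, the group $E_n(A)$ has the Haagerup property if and only if $n=2$ and $A\cong\mathbb R^j\times\mathbb C^k\times\mathbb H^l$ for some integers $j,k,l\ge0$. For every other $A$, no group between $E_2(A)$ and $\mathrm{GL}_2(A)$ has the Haagerup property.*

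### Method

The proof of Theorem 2 starts from the classical idea of passing from almost invariant vectors to almost invariant measures on a projectivized dual space, as in [Bu, Sh] and [BHV, §1.4]. Here that space is infinite-dimensional, so neither its compactness nor Furstenberg's lemma is available.

We recover compactness by multiplying by a random unit (Lemma 3.1). We then use the Lyapunov exponents of an ergodic invariant measure to construct a homomorphism $A\to\mathbb H$ (Section 4). The argument does not give explicit $Q$ and $\varepsilon$.

## 2. Preliminaries

Put
$$x(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad y(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.$$
For invertible $v$, let $w(v)=x(v)y(-v^{-1})x(v)$. Then $d(v)=w(v)w(-1)\in E_2(A)$.

The first lemma is the Mautner phenomenon, as used in [ADM].

**Lemma 2.1.** *Let $h=\operatorname{diag}(2^{n-1},2^{n-3},\dots,2^{1-n})\in\mathrm{SL}_n(\mathbb R)\subset E_n(A)$. In a continuous isometric action of $E_n(A)$ on a metric space, every point fixed by $h$ is fixed by $E_n(A)$.*

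*Proof.* If $g$ is elementary, then $h^kgh^{-k}\to1$ as $k\to+\infty$ or as $k\to-\infty$. If $hz=z$, then $\operatorname{dist}(gz,z)=\operatorname{dist}(h^kgh^{-k}z,z)\to0$. The elementary matrices generate a dense subgroup. ∎

In a unitary representation of $\mathrm{SL}_2(\mathbb R)$, a vector fixed by the upper unipotent subgroup is fixed by the whole group [BHV, §1.4]. With Lemma 2.1, this gives the following.

**Corollary 2.2.** *In a unitary representation of $E_2(A)$, every vector fixed by $x(\mathbb R1)$ is invariant.*

Let $A^\circ$ be the identity component of the group of units of $A$. It consists of the finite products of exponentials. The group $\Gamma=A^\circ\times A^\circ$ acts linearly on $A$ by
$$(v,w)\cdot a=vaw^{-1}.$$
Viewing $\Gamma$ as a group of diagonal matrices, we have $gx(a)g^{-1}=x(g\cdot a)$. Let $D\le\Gamma$ be the subgroup generated by the elements $d(v)$, $v\in A^\circ$.

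**Lemma 2.3.** *$D$ contains the commutator subgroup of $\Gamma$, and $D\cdot1=A^\circ$.*

*Proof.* The first claim follows from
$$d(v)d(w)d((wv)^{-1})=(vwv^{-1}w^{-1},1),\qquad d(v)d(w)d((vw)^{-1})=(1,v^{-1}w^{-1}vw).$$
Given $u=e^{b_1}\cdots e^{b_k}$, put $v=e^{b_1/2}\cdots e^{b_k/2}$. Then $c=uv^{-2}$ lies in the commutator subgroup of $A^\circ$. So $(c,1)d(v)\in D$, and this element sends $1$ to $u$. ∎

## 3. Invariant random functionals

Let $A^\#$ be the space of all linear maps $T:A\to\mathbb R$, continuous or not. Give it the σ-algebra generated by the evaluations $T\mapsto T(a)$, and put
$$\Omega=\{T\in A^\#:T(1)=1\}.$$
A Hamel basis containing $1$ identifies both spaces with products of real lines, so Kolmogorov's extension theorem applies.

All measures below are probability measures. Convergence of measures means weak convergence of the law of $(T(a_1),\dots,T(a_m))$ for every finite tuple in $A$. A measure is called *continuous* if $T(a_k)\to0$ in probability whenever $\|a_k\|\to0$.

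The group $\Gamma$ acts on $A^\#$ on the right by $(Tg)(a)=T(g\cdot a)$. A *cone* is a measurable subset of $A^\#$ stable under multiplication by nonzero reals. For a measure $\mu$ on $\Omega$, put
$$\delta_g(\mu)=\sup_{B\text{ a cone}}\big|\mu(Tg\in B)-\mu(T\in B)\big|.$$
We call $\mu$ *$g$-invariant* if $\delta_g(\mu)=0$. The elements $g$ with this property form a subgroup.

Define $S_g:\Omega\to\Omega$ by $S_gT=Tg/T(g\cdot1)$ if $T(g\cdot1)\ne0$, and by $S_gT=T$ otherwise. Let $C\subset\Omega$ be measurable. Using the cones $\{T(1)=0\}$ and $(\mathbb R\setminus\{0\})C$, we get
$$\mu(T(g\cdot1)=0)\le\delta_g(\mu),\qquad |\mu(S_g^{-1}C)-\mu(C)|\le2\delta_g(\mu).\tag{1}$$
Consequently, $\mu$ is $g$-invariant if and only if $T(g\cdot1)\ne0$ almost surely and $S_g$ preserves $\mu$.

### 3.1. Almost invariance forces tightness

**Lemma 3.1.** *For every $a\in A$ there is a compact set $K_a\subset A^\circ$ such that, for every continuous measure $\mu$ on $\Omega$ and every $\lambda>0$,*
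$$\mu\big(|T(a)|>\lambda\|a\|\big)\le11\lambda^{-1/2}+\sup_{v\in K_a}\delta_{d(v)}(\mu).$$

*Proof.* We may assume $\|a\|=1$. Let $\theta_0,\theta_1,\dots$ be independent and uniform on $[-1,1]$. Write $\mathbb P$ and $\mathbb E$ for probability and expectation in $\theta$.

*Step 1: $\sup_k2^{-k}|T(a^k)|<\infty$ almost surely.* Fix $\eta>0$. By continuity of $\mu$, there is $s>0$ such that $\int\cos T(b)\,d\mu\ge1-\eta$ whenever $\|b\|\le2s$. Take $b=s\sum_{k=0}^N\theta_k2^{-k}a^k$ and average over $\theta$. With $\operatorname{sinc}t=(\sin t)/t$, this gives
$$\int\prod_{k=0}^N\operatorname{sinc}\big(s2^{-k}T(a^k)\big)\,d\mu\ge1-\eta.$$
The integrand is at most $1$. It is at most $1/2$ if one of the arguments has absolute value greater than $2$. Letting $N\to\infty$, we obtain $\mu(\sup_k2^{-k}|T(a^k)|>2/s)\le2\eta$. Since $\eta$ was arbitrary, the claim follows.

Hence the sequence $t_k=4^{-k}T(a^k)$ is almost surely absolutely summable. Put $\sigma=(\sum_{k\ge0}t_k^2)^{1/2}$. Since $t_0=1$, we have $1\le\sigma<\infty$ almost surely.

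*Step 2: a random unit.* For $\theta\in[-1,1]^{\mathbb N}$, put
$$u_\theta=1+\sum_{k\ge0}\theta_k4^{-k-1}a^k,\qquad v_\theta=\exp\big(\tfrac12\log u_\theta\big).$$
The logarithm is given by its power series, since $\|u_\theta-1\|\le1/3$. The map $\theta\mapsto v_\theta$ is continuous, so its image $K_a\subset A^\circ$ is compact. This set does not depend on $\mu$.

Since $v_\theta$ commutes with $a$, we have $d(v_\theta)\cdot1=u_\theta$ and $d(v_\theta)\cdot a=u_\theta a$. Define jointly measurable functions of $(\theta,T)$ by
$$X=t_0+\tfrac14\sum_{k\ge0}\theta_kt_k,\qquad Y=4t_1+\sum_{k\ge0}\theta_kt_{k+1}.$$
For each fixed $\theta$, continuity of $\mu$ gives $T(u_\theta)=X$ and $T(u_\theta a)=Y$ almost surely. Using the cone $\{|T(a)|>\lambda|T(1)|\}$, we obtain
$$\mu(|T(a)|>\lambda)\le\mu(|Y|>\lambda|X|)+\delta_{d(v_\theta)}(\mu).\tag{2}$$

*Step 3: an estimate for fixed $T$.* Ball's theorem [Ba] says that every hyperplane section of a unit cube has volume at most $\sqrt2$. Equivalently, a nonzero finite sum $\sum c_k\theta_k$ has density at most $1/(\sqrt2\,\|c\|_2)$. Adding an independent variable preserves an upper bound on the density. Therefore $\sum_{k\ge0}\theta_kt_k$ has density at most $1/(\sqrt2\,\sigma)$, and
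$$\mathbb P\big(|X|\le\lambda^{-1/2}\sigma\big)\le6\lambda^{-1/2}.$$
Also $\mathbb EY^2=16t_1^2+\frac13\sum_{k\ge1}t_k^2\le25\sigma^2$. So $\mathbb E|Y|\le5\sigma$, and
$$\mathbb P\big(|Y|>\lambda^{1/2}\sigma\big)\le5\lambda^{-1/2}.$$
Thus $\mathbb P(|Y|>\lambda|X|)\le11\lambda^{-1/2}$ for almost every $T$. Bound the last term of (2) by its supremum over $K_a$, average over $\theta$, and apply Fubini's theorem. ∎

### 3.2. Passing to a limit

**Lemma 3.2.** *Let $(\mu_i)$ be a net of continuous measures on $\Omega$. Suppose that $\sup_{v\in K}\delta_{d(v)}(\mu_i)\to0$ for every nonempty compact $K\subset A^\circ$. Then a subnet converges to a continuous $D$-invariant measure on $\Omega$.*

*Proof.* By Lemma 3.1, $\limsup_i\mu_i(|T(a)|>\lambda\|a\|)\le11\lambda^{-1/2}$ for all $a$ and $\lambda$. So, along a universal subnet, every finite-dimensional distribution converges weakly to a probability measure. The limits are consistent and define a measure $\mu$ on $\Omega$. The portmanteau theorem gives
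$$\mu\big(|T(a)|>\lambda\|a\|\big)\le11\lambda^{-1/2}\qquad(a\in A,\ \lambda>0).\tag{3}$$
In particular, $\mu$ is continuous.

Let $g=d(v)$ with $v\in A^\circ$, and let $\eta>0$. Consider the cone $B=\{|T(1)|<\eta|T(g^{-1}\cdot1)|\}$. For $T\in\Omega$, we have $Tg\in B$ exactly when $|T(g\cdot1)|<\eta$. Since $\delta_g(\mu_i)\to0$, the portmanteau theorem yields
$$\mu\big(|T(g\cdot1)|<\eta\big)\le\limsup_i\mu_i(T\in B)\le\mu\big(|T(g^{-1}\cdot1)|\ge1/\eta\big).$$
Letting $\eta\to0$ shows that $T(g\cdot1)\ne0$ $\mu$-almost surely.

The continuous mapping theorem now gives $(S_g)_*\mu_i\to(S_g)_*\mu$ along the subnet. By (1), $(S_g)_*\mu=\mu$. Thus $\mu$ is invariant under the generators of $D$. ∎

Let $\mathcal M$ be the convex set of continuous $D$-invariant measures on $\Omega$. By Lemma 3.1, every $\mu\in\mathcal M$ satisfies (3). By Lemma 3.2, $\mathcal M$ is compact. Integration against bounded continuous functions of finitely many evaluations embeds $\mathcal M$ in a Hausdorff locally convex space.

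**Proposition 3.3.** *If the conclusion of Theorem 2 fails for $A$, then $\mathcal M\ne\emptyset$.*

*Proof.* Let $\pi$ be a unitary representation of $E_2(A)$ without nonzero invariant vectors, and let $\xi$ be a unit vector. Apply the spectral theorem to $a\mapsto\pi(x(a))$ on each finite-dimensional subspace of $A$. Kolmogorov's theorem then gives a unique measure $\nu_\xi$ on $A^\#$ with
$$\int e^{\mathrm iT(a)}\,d\nu_\xi(T)=\langle\pi(x(a))\xi,\xi\rangle\qquad(a\in A).$$
It has the following properties.

- It is continuous, by strong continuity of $\pi$ and Lévy's continuity theorem.
- $\nu_\xi(T(1)=0)=0$, by Corollary 2.2.
- For $g\in D$, the law of $Tg$ under $\nu_\xi$ is $\nu_{\pi(g)^{-1}\xi}$, because $gx(a)g^{-1}=x(g\cdot a)$.
- For unit vectors $\xi,\xi'$ and measurable $B$, we have $|\nu_\xi(B)-\nu_{\xi'}(B)|\le2\|\xi-\xi'\|$. For a cylinder set, this holds because $\nu_\xi(B)=\langle P_B\xi,\xi\rangle$ for a spectral projection $P_B$. The monotone class theorem gives the general case.

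Let $\mu_\xi$ be the law of $T/T(1)$ under $\nu_\xi$. It is a continuous measure on $\Omega$ and agrees with $\nu_\xi$ on cones. Hence
$$\delta_g(\mu_\xi)\le2\|\pi(g)\xi-\xi\|\qquad(g\in D).$$

By hypothesis, for each nonempty compact $Q\subset A^\circ$ and each $\varepsilon>0$, we can choose $\pi$ and $\xi$ with $\max_{v\in Q}\|\pi(d(v))\xi-\xi\|<\varepsilon$. Apply Lemma 3.2 to the resulting net of measures, indexed by the pairs $(Q,\varepsilon)$. ∎

### 3.3. Separate left and right invariance

**Proposition 3.4.** *If $\mathcal M\ne\emptyset$, then some $\mu\in\mathcal M$ is $\Gamma$-invariant and ergodic. Ergodicity means that a measurable real function $f$ is almost surely constant if, for each $g\in\Gamma$, $f\circ S_g=f$ almost surely.*

*Proof.* Let $\mu\in\mathcal M$. Since $D\cdot1=A^\circ$, for each $u\in A^\circ$ we have $T(u)\ne0$ almost surely. So for $g,g'\in\Gamma$, almost surely $S_gT=Tg/T(g\cdot1)$ and $S_{g'}S_gT=S_{gg'}T$.

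The first formula shows that $(S_g)_*\mu$ is continuous. It is also $D$-invariant. Indeed, $D$ is normal in $\Gamma$ by Lemma 2.3, so for $c\in D$ and a cone $B$,
$$\mu(Tgc\in B)=\mu\big(T(gcg^{-1})g\in B\big)=\mu(Tg\in B).$$

Thus the $(S_g)_*$ are affine self-maps of $\mathcal M$. They are continuous by the continuous mapping theorem. They commute, because commutators in $\Gamma$ lie in $D$ and so act trivially. By the Markov–Kakutani theorem, their common fixed points form a nonempty compact convex set $\mathcal M^\Gamma$. By the Krein–Milman theorem, this set has an extreme point $\mu$.

Suppose that $C\subset\Omega$ is invariant modulo null sets under every $S_g$, and that $0<\mu(C)<1$. The conditional measures on $C$ and on its complement are continuous and $\Gamma$-invariant, so both lie in $\mathcal M^\Gamma$. This contradicts extremality. Applying this to the sublevel sets of $f$ proves ergodicity. ∎

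## 4. From an invariant measure to the quaternions

**Proposition 4.1.** *If $\mathcal M\ne\emptyset$, there are a group homomorphism $\Delta:A^\circ\to(0,\infty)$ and a linear map $\tau:A\to\mathbb R$ such that*
$$\tau(1)=1,\qquad|\tau(u)|\le\Delta(u)\le\|u\|\quad(u\in A^\circ).\tag{4}$$

*Proof.* Take $\mu$ from Proposition 3.4. For $u\in A^\circ$, the maps $L_u=S_{(u,1)}$ and $R_u=S_{(1,u^{-1})}$ preserve $\mu$. Almost surely,
$$(L_uT)(a)=\frac{T(ua)}{T(u)},\qquad(R_uT)(a)=\frac{T(au)}{T(u)}.$$

*Step 1: the homomorphism $\Delta$.* By (3),
$$\int\log^+\frac{|T(u)|}{\|u\|}\,d\mu\le\int_0^\infty11e^{-s/2}\,ds=22.$$
Moreover, $1/T(u)=(L_uT)(u^{-1})$ has the same law as $T(u^{-1})$. So $\log|T(u)|$ is integrable, and we can define
$$\Delta(u)=\exp\int\log|T(u)|\,d\mu.$$
The identity $T(uv)=T(u)\,(L_uT)(v)$ gives $\Delta(uv)=\Delta(u)\Delta(v)$. Then $\Delta(u)^k=\Delta(u^k)\le e^{22}\|u\|^k$ for all $k\geq1$, so $\Delta(u)\le\|u\|$. It follows that $\|u^{-1}\|^{-1}\le\Delta(u)\le\|u\|$. Thus $\Delta$ is continuous at $1$, and hence everywhere.

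*Step 2: growth of powers.* We claim that, for each $u\in A^\circ$,
$$\lim_{k\to\infty}|T(u^k)|^{1/k}=\Delta(u)\quad\text{almost surely.}\tag{5}$$
We have $\log|T(u^k)|=\sum_{j=0}^{k-1}\log|(L_u^jT)(u)|$. By Birkhoff's ergodic theorem,
$$f(T)=\lim_k\tfrac1k\log|T(u^k)|$$
exists almost surely and has integral $\log\Delta(u)$. For $v\in A^\circ$, almost surely,
$$f(L_vT)-f(T)=\lim_k\frac1k\log\left|\frac{T(vu^k)}{T(u^k)}\right|=\lim_k\frac1k\log\big|(R_{u^k}T)(v)\big|.$$
For every $k$, the variable $\log|(R_{u^k}T)(v)|$ has the law of $\log|T(v)|$, which is almost surely finite. So the last sequence tends to $0$ in probability, and $f\circ L_v=f$ almost surely. In the same way,
$$f(R_vT)-f(T)=\lim_k\tfrac1k\log\big|(L_{u^k}T)(v)\big|=0.$$
The two factors generate $\Gamma$. By ergodicity, $f$ is almost surely constant, which proves (5).

*Step 3: the functional $\tau$.* Put $\tau(b)=\log\Delta(e^b)$ for $b\in A$. The Lie product formula $e^{a+b}=\lim_k(e^{a/k}e^{b/k})^k$ and Step 1 show that $\tau$ is additive. It is continuous, hence linear. Since $T(e\cdot1)=e$, we have $\tau(1)=1$.

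Fix $u\in A^\circ$ and $r>\Delta(u)$. By (5), for almost every $T$ there is $C_T<\infty$ with $|T(u^k)|\le C_Tr^k$ for all $k\ge0$. By continuity of $\mu$, almost surely, for all integers $m\ge1$ and both signs,
$$|T(e^{\pm mu})|=\left|\sum_{k\ge0}\frac{(\pm m)^k}{k!}T(u^k)\right|\le C_Te^{mr}.$$
Take $m$-th roots and apply (5) to $e^{\pm u}$. This gives $\Delta(e^{\pm u})\le e^r$, that is, $\pm\tau(u)\le r$. Let $r$ decrease to $\Delta(u)$. ∎

The last paragraph of the next proof is the classical argument for Edwards' theorem [Ed] on Banach algebras in which $\|w^{-1}\|=\|w\|^{-1}$.

**Proposition 4.2.** *If $\Delta$ and $\tau$ as in Proposition 4.1 exist, then there is a unital homomorphism $A\to\mathbb H$.*

*Proof.* The set $A^\circ$ spans $A$, since it contains the open unit ball around $1$. Define
$$N(a)=\inf\Big\{\sum_{j=1}^m|c_j|\Delta(u_j):\ a=\sum_{j=1}^mc_ju_j,\ c_j\in\mathbb R,\ u_j\in A^\circ\Big\}.$$
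This is a submultiplicative seminorm. By (4), $|\tau|\le N$, so $N(1)=1$. If $\|a\|\le1/2$, writing $a=(1+a)-1$ gives $N(a)\le5/2$. Thus $N$ is continuous.

Let $B$ be the completion of $A/\ker N$. It is a nonzero unital real Banach algebra, and the natural homomorphism $A\to B$ is continuous with dense range. The image of $A^\circ$ is dense in $B^\circ$, since both groups consist of products of exponentials. For $u\in A^\circ$ we have $N(u)N(u^{-1})\le\Delta(u)\Delta(u^{-1})=1$. Therefore
$$\|w\|\,\|w^{-1}\|\le1\qquad(w\in B^\circ).$$

Suppose $w_k\in B^\circ$ and $w_k\to w\ne0$. Then the $w_k^{-1}$ are bounded, so $w_k^{-1}w\to1$, and hence $w\in B^\circ$. Thus $B^\circ$ is open and closed in $B\setminus\{0\}$. If $\dim B\ge2$, then $B\setminus\{0\}$ is connected, so $B$ is a division algebra. If $\dim B=1$, then $B=\mathbb R$. By the real Gelfand–Mazur theorem, $B$ is isomorphic to $\mathbb R$, $\mathbb C$ or $\mathbb H$. ∎

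**Proof of Theorem 2.** If the conclusion fails, Propositions 3.3, 4.1 and 4.2 produce a unital homomorphism $A\to\mathbb H$. ∎

## 5. Proof of Theorem 1

By an $L^p$-space we mean a real or complex space $L^p(\nu)$ with $\nu$ σ-finite, or the complex space $L^p(\mathcal N)$ of a von Neumann algebra $\mathcal N$. Affine maps are affine over the scalar field. We use the following known results.

**(F1)** For every topological group, Property (T) implies Property (FH) [BHV, Theorem 2.12.4].

**(F2)** The groups $E_2(\mathbb R)$, $E_2(\mathbb C)$ and $E_2(\mathbb H)$ are double covers of $\mathrm{SO}_0(m,1)$ for $m=2,3,5$. Each has a continuous proper affine isometric action on a Hilbert space (Faraut–Harzallah; see [CCJJV]).

**(F3)** For $n\ge3$, every continuous affine isometric action of $\mathrm{SL}_n(\mathbb R)$ on a uniformly convex Banach space has a fixed point [LS].

**(F4)** Let $X$ be an $L^p$-space with $1<p<\infty$. Then $X$ is uniformly convex. The Mazur map $M$ from $X$ to the corresponding $L^2$-space is a bijection with $\|M\xi\|^2=\|\xi\|^p$. Both $M$ and $M^{-1}$ are uniformly continuous on bounded sets. For each surjective linear isometry $U$ of $X$, the map $MUM^{-1}$ is a linear isometry. See [BFGM, §4.a] for the commutative case and [Ol, Ri] for the noncommutative case.

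**The case $n\ge3$.** All four statements hold. Statements (b) and (c) are [ADM, Theorem C], and (d) follows from (F3) and Lemma 2.1.

From now on, let $n=2$ and $G=E_2(A)$. Theorem 2 gives (a)⇒(b), and (F1) gives (b)⇒(c). Taking $p=2$ gives (d)⇒(c).

**(c)⇒(a).** Let $\varphi:A\to\mathbb H$ be a unital homomorphism. The absolute value of a quaternion equals its spectral radius, so $|\varphi(a)|\le\|a\|$. Thus $\varphi$ induces a continuous homomorphism $G\to E_2(\mathbb H)$. Its image contains the closed noncompact subgroup $\mathrm{SL}_2(\mathbb R)$. Pulling back the action in (F2) gives an action of $G$ with unbounded orbits, so (c) fails.

**(a)⇒(d).** We use the Mazur map and a commutation argument in the manner of [BFGM]. Let $G$ act on an $L^p$-space $X$ by $g\cdot\xi=\rho(g)\xi+b(g)$. Let $X^G$ be the subspace of $\rho$-invariant vectors, and take $Q$ from Theorem 2. We claim that, for some $C<\infty$,
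$$\operatorname{dist}(\xi,X^G)\le C\max_{v\in Q}\|\rho(d(v))\xi-\xi\|\qquad(\xi\in X).\tag{6}$$

Otherwise there are vectors $\xi_k$ with $\operatorname{dist}(\xi_k,X^G)=1$ and $\|\xi_k\|\le2$ for which the maximum tends to $0$. By (F4), $\pi=M\rho M^{-1}$ is a strongly continuous unitary or orthogonal representation, and
$$\max_{v\in Q}\|\pi(d(v))M\xi_k-M\xi_k\|\to0.$$
Let $P$ be the orthogonal projection onto the $\pi$-invariant vectors. Apply Theorem 2 to $\ker P$, complexified if necessary. It gives $\|M\xi_k-PM\xi_k\|\to0$, and hence $\|\xi_k-M^{-1}PM\xi_k\|\to0$. Since $M^{-1}PM\xi_k\in X^G$, this is a contradiction. So (6) holds.

The element $h=d(2)$ commutes with every $d(v)$. The cocycle identity therefore gives
$$(\rho(d(v))-1)\,b(h^k)=(\rho(h^k)-1)\,b(d(v))\qquad(k\in\mathbb Z).$$
The right side is bounded uniformly in $v\in Q$ and $k$. By (6), $\langle h\rangle$ has a bounded orbit in the induced affine action on $X/X^G$. This quotient is uniformly convex, so $h$ fixes the circumcentre of the orbit. By Lemma 2.1, so does $G$.

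Hence there is $z\in X$ such that $\beta(g)=g\cdot z-z$ lies in $X^G$ for all $g$. The cocycle identity shows that $\beta:G\to X^G$ is a continuous homomorphism. Since $x(a)$ is conjugate to $x(a)^4$, we get $\beta(x(a))=0$, and likewise $\beta(y(a))=0$. So $\beta=0$, and $z$ is a fixed point. ∎

## 6. Proof of Theorem 3

If $A$ is a finite product of copies of $\mathbb R$, $\mathbb C$ and $\mathbb H$, then $E_2(A)$ is a finite product of the groups in (F2). So it has the Haagerup property.

For the converse, give $M_n(A)$ the algebra norm $\|g\|=\max_i\sum_j\|g_{ij}\|$. The function $\log\max(\|g\|,\|g^{-1}\|)$ is a continuous pseudo-length on $\mathrm{GL}_n(A)$. So coarsely bounded subsets of any subgroup are norm bounded. For $n\ge3$, the group $E_n(A)$ is norm unbounded and has Property (FH), so it fails the Haagerup property.

Now suppose that a group between $G=E_2(A)$ and $\mathrm{GL}_2(A)$ has the Haagerup property. Restrict a witnessing action to $G$, and put $\ell(g)=\|g\cdot0\|$. Then $\ell$ is a continuous pseudo-length, $\ell^2$ is conditionally negative definite, and
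$$\sup\{\|g\|:\ell(g)\le R\}<\infty\qquad\text{for every }R\geq0.\tag{7}$$
By continuity at $1$ and subadditivity along one-parameter subgroups, there is $K$ such that
$$\ell(x(a)),\ \ell(y(a)),\ \ell(d(e^a))\ \le\ K(1+\|a\|)\qquad(a\in A).\tag{8}$$
Write $\operatorname{sp}(a)$ for the spectrum of $a$ in the complexification of $A$, and $r(a)$ for its spectral radius.

**Step 1: there is $C$ with $\|a\|\le C\,r(a)$ for all $a$.**

It suffices to find $C$ with $\|a\|^2\le C\|a^2\|$ for all $a$, and then iterate. Suppose instead that $\|a_k\|=1$ and $\|a_k^2\|\to0$. Let $A_\omega$ be the norm ultrapower of $A$ along a free ultrafilter $\omega$ on $\mathbb N$. The class $\epsilon$ of $(a_k)$ is nonzero and satisfies $\epsilon^2=0$.

Consider the subgroup of $G^{\mathbb N}$ generated by the sequences $(x(c_k))_k$ and $(y(c_k))_k$ with $(c_k)$ bounded. By (8),
$$\ell_\omega((g_k))=\lim_\omega\ell(g_k)$$
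is a finite pseudo-length on this subgroup. Since $\ell$ is continuous at $1$, $\ell_\omega$ vanishes on the kernel of the natural map to $\mathrm{GL}_2(A_\omega)$. For the same reason, the induced pseudo-length on the image is norm continuous. It satisfies (7), and its square is conditionally negative definite.

The ring $\mathbb R[\epsilon]$ is commutative and local, so $\mathrm{SL}_2(\mathbb R[\epsilon])$ is generated by elementary matrices. The image therefore contains
$$\mathrm{SL}_2(\mathbb R[\epsilon])\cong\mathfrak{sl}_2(\mathbb R)\rtimes\mathrm{SL}_2(\mathbb R).$$
This Lie group has relative Property (T) with respect to its normal subgroup $\mathfrak{sl}_2(\mathbb R)\cong S^2(\mathbb R^2)$ [BHV, §1.5]. Hence every continuous conditionally negative definite function on it is bounded on that subgroup. So $\ell_\omega(x(s\epsilon))$ is bounded for $s\in\mathbb R$, which contradicts (7) for $\ell_\omega$.

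**Step 2: the cardinalities of the spectra $\operatorname{sp}(a)$ have a common finite bound.**

As in [ADM], we find an obstruction in the diagonal subgroup. Suppose that for each $m$ there is $a\in A$ whose spectrum $\Sigma$ has at least $2m$ points. The set $\Sigma$ is compact and stable under complex conjugation.

Let $P(\Sigma)$ be the uniform closure of the complex polynomials on $\Sigma$. It has dimension at least $2m$. A point $z\in\Sigma$ is a *peak point* if some $f\in P(\Sigma)$ has $f(z)=1$ and $|f|<1$ elsewhere. By Bishop's theorem [Bi], every function in a uniform algebra on a compact metrizable space attains its maximum modulus at a peak point. So restriction to the peak points is injective on $P(\Sigma)$, and there are at least $2m$ of them.

Choose peak points $z_1,\dots,z_m$ such that the sets $\{z_j,\bar z_j\}$ are pairwise disjoint. Let $f_j$ peak at $z_j$, and consider the functions
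$$z\longmapsto f_j(z)^k+\overline{f_j(\bar z)}^{\,k}.$$
They are uniform limits of real polynomials and are bounded by $2$. As $k\to\infty$, they tend to $0$ uniformly outside each neighbourhood of $\{z_j,\bar z_j\}$, and their values at $z_j$ tend to $1$ or $2$. Hence there are real polynomials $p_1,\dots,p_m$ with
$$\sum_j|p_j|\le3\ \text{ on }\Sigma,\qquad\operatorname{Re}p_j(z_j)\ge\tfrac34,\qquad\sum_{i\ne j}|p_i(z_j)|\le\tfrac14.$$

For $s\in\mathbb R^m$, put $c(s)=\sum_js_jp_j(a)$. By Step 1 and the spectral mapping theorem, $\|c(s)\|\le3C\|s\|_\infty$. Also, $\operatorname{sp}(c(s))$ contains a point whose real part has absolute value at least $\|s\|_\infty/2$. Therefore
$$\|d(e^{c(s)})\|\ge e^{\|s\|_\infty/2}.$$

The map $s\mapsto d(e^{c(s)})$ is a homomorphism $\mathbb R^m\to G$. Put
$$F_m(s)=d(e^{c(s)})\cdot0,\qquad\kappa(t)=\inf\{\ell(g):g\in G,\ \|g\|\ge e^{t/2}\}.$$
By (7), $\kappa(t)\to\infty$ as $t\to\infty$. By (8),
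$$\kappa(\|s-s'\|_\infty)\le\|F_m(s)-F_m(s')\|\le K\big(1+3C\|s-s'\|_\infty\big).$$
These bounds do not depend on $m$. Every finite metric space embeds isometrically in some $\ell_\infty^m$. So all finite metric spaces would embed coarsely in Hilbert space with common control functions. This is impossible for a sequence of expander graphs (Gromov; see [NY]).

**Step 3: the structure of $A$.**

By Step 2, each $a\in A$ has finite spectrum. The real polynomial $p(z)=\prod_{\lambda\in\operatorname{sp}(a)}(z-\lambda)$ satisfies $r(p(a))=0$, so $p(a)=0$ by Step 1. Thus every element is algebraic.

Step 1 also shows that $A$ has no nonzero nilpotent elements. Every idempotent $e$ is therefore central, because $ea(1-e)$ and $(1-e)ae$ have square zero.

If $e_1,\dots,e_k$ are nonzero orthogonal idempotents, then $\sum_jje_j$ has at least $k$ spectral values. By Step 2, we can therefore write $1=e_1+\dots+e_k$ with $k$ maximal. Then $A=\prod_jAe_j$, and no factor has a nontrivial idempotent.

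For $a\in Ae_j$, the unital subalgebra of $Ae_j$ generated by $a$ is finite-dimensional and commutative. It has no nonzero nilpotents and no nontrivial idempotents, so it is a field. Thus $Ae_j$ is a Banach division algebra. By the Gelfand–Mazur theorem, it is $\mathbb R$, $\mathbb C$ or $\mathbb H$. ∎
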